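# Large deviations of multivariate compound Hawkes processes: the correct rate function, without steepness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle (LDP) for multivariate marked compound Hawkes processes with no steepness condition. Kernels may be arbitrary integrable random functions, and claims may be signed and may depend on the marks. The weak LDP needs no exponential moments and, for non-negative claims, no stability condition. The rate function differs in general from the one stated by Karim, Laeven and Mandjes, because of bursts of events just before the terminal time. We determine exactly when their formula holds, and we prove a sample-path LDP that isolates the terminal burst.

## 1. Introduction

### Previous results

For univariate subcritical Hawkes processes, the LDP is due to Bordenave and Torrisi [BT]. Stabile and Torrisi [ST] treated compound processes, and Karabash and Zhu [KZ] treated random marks. Markovian multivariate models are studied in [ZBGG]. Sample-path results are known for univariate Poisson cluster processes [BT] and, on a polynomial scale, for heavy-tailed multivariate Hawkes processes [BLWZ].

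The reference result for general multivariate kernels is Theorem 1 of Karim, Laeven and Mandjes [KLM]; see the recent literature review in [GWZ, §1.3]. It assumes:

- subcriticality and exponential moments of the marks;
- non-increasing kernels, and non-negative claims independent of the marks;
- a solvability condition designed to give steepness (their Assumption 3).

It asserts that the compound process satisfies the LDP with rate function $\Lambda^*$, where $\Lambda$ is the cumulant built from *complete* clusters.

### The stated rate function is not correct in general

Consider an unmarked bivariate Hawkes process $N$ with base rates $(1,0)$. For one unit of time, each type-1 event produces type-1 events at rate $1/2$ and type-2 events at rate $7/2$. Type-2 events have no children. The process is subcritical.

Given that a complete cluster has $n$ events of type 1, its number of type-2 events is Poisson with mean $7n/2$. Hence $\Lambda(\theta)=0$ whenever $\theta_1=\frac72(1-e^{\theta_2})$. Letting $\theta_2\to-\infty$ gives $\Lambda^*(2,0)\ge 7$.

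In a cluster of age below 1 with $n$ type-1 events, the next event comes at rate $4n$ and has type 1 with probability $1/8$. So at age $u\le1$ the cluster has composition $(n,0)$ with probability $8^{1-n}e^{-4u}(1-e^{-4u})^{n-1}$. Considering a single immigrant that arrives in $(t-1,t]$, we get
$$P\big(N(t)=(n,0)\big)\ \ge\ e^{-t}\,\frac2n\Big(\frac{1-e^{-4}}8\Big)^n .$$
For large $n$ and $t=n/2$ this exceeds $e^{-5.2\,t}$. Thus the upper bound with rate $\Lambda^*$ fails.

Proposition 4 gives counterexamples that satisfy all the hypotheses of [KLM]. The gap there is step $(*)$ in the proof of Proposition 1, which is reused in Lemma 1. That step applies monotone convergence to a decreasing family whose members can have infinite expectation. All references to [KLM] are to the arXiv version.

### What is new

- Theorem 1 proves the LDP with the correct rate function, in a much larger model and without steepness.
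- Theorem 2 gives a necessary and sufficient condition for the conclusion of [KLM] in their model. It therefore contains every valid case of their theorem.
- Theorem 3 is the sample-path LDP.
- Propositions 4–6 show that the correction occurs for every positive subcritical mean matrix in dimension at least two, that it depends on the shapes of the kernels, and that our structural hypothesis (R) cannot be dropped.

The main new tool is the amplification inequality of Lemma 8. Deriving lower bounds by convex duality goes back to Bahadur and Zabell [BZ]. Non-steep cumulants and affine pieces of rate functions also occur for Gaussian quadratic forms [BD] and renewal processes [LMZ, Za].

## 2. Model and results

We use the cluster representation [HO]. Immigrants of type $j\in\{1,\dots,d\}$ arrive on $(0,\infty)$ as independent Poisson processes of rates $\lambda_j\ge0$, with $\bar\lambda=\sum_j\lambda_j>0$. Each event of type $j$ carries an independent copy of a mark
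$$(U_j,h_{1j},\dots,h_{dj}).$$
Here $U_j\in\mathbb R^k$ is the claim, and the $h_{mj}\ge0$ are jointly measurable random functions on $[0,\infty)$ with
$$W_{mj}=\int_0^\infty h_{mj}(v)\,dv<\infty\quad\text{a.s.}$$
The joint law of the mark is otherwise arbitrary. Put $W_j=\sum_mW_{mj}$ and $H=(EW_{mj})_{m,j}$.

An event of type $j$ at time $s$ produces children of type $m$ as a Poisson process of intensity $h_{mj}(\cdot-s)$. Let $Z(t)$ be the sum of the claims of all events in $(0,t]$.

Write $j\to m$ if $P(W_{mj}>0)>0$. We discard types that never occur, so every type is reachable from one with $\lambda_j>0$. We assume that clusters have finitely many events in bounded time intervals. This is automatic when $H$ has finite entries.

A type is **amplifiable** if it lies on a directed cycle (loops allowed) or is reachable from one. Otherwise it is **feed-forward**.

Let $X_j(u)$ be the total claim, up to age $u$, of a cluster founded by an event of type $j$. Let $X_j$ be its total claim when the cluster is finite. With $0\cdot\infty=0$, define
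$$F_j(\theta,u)=Ee^{\theta\cdot X_j(u)},\qquad f_j(\theta)=E[e^{\theta\cdot X_j};\text{ cluster finite}],\qquad \Lambda(\theta)=\sum_j\lambda_j\big(f_j(\theta)-1\big).$$
A superscript $*$ denotes the convex conjugate. Write $\|\phi\|_*=\sup_{u\ge0}\int_u^{u+1}\phi(v)\,dv$, and set
$$\boxed{\,D=\{\theta:\ \|F_j(\theta,\cdot)\|_*<\infty\text{ for all }j\},\qquad I(x)=\sup_{\theta\in D}\{\theta\cdot x-\Lambda(\theta)\}.\,}$$
The set $D$ is convex and contains $0$. It is determined by the Volterra equation (2) below. Clearly $I\le\Lambda^*$.

We use the following hypotheses.

**(A)** Either (A1) all clusters are a.s. finite, or (A2) $U_j\in[0,\infty)^k$ and $P(U_j\ne0)>0$ for all $j$.

**(R)** For each feed-forward type $j$, the claim $U_j$ is independent of the kernels, and
$$V_j=\sum_m\sum_{n\ge0}\operatorname{ess\,sup}_{[n,n+1]}h_{mj}$$
has all exponential moments.

Condition (R) is **vacuous if the network is irreducible or if every type excites itself**.

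**(L)** $H$ has spectral radius below 1, and $Ee^{\varepsilon(|U_j|+W_j)}<\infty$ for some $\varepsilon>0$ and all $j$. This implies (A1).

**(S)** (L) holds; $h_{mj}=W_{mj}g_{mj}$ with $g_{mj}$ a deterministic, bounded, non-increasing probability density; and $U_j\ge0$ is independent of $(W_{mj})_m$. This is the light-tailed model of [KLM] without their solvability condition.

**Theorem 1.** Assume (A).

(a) For compact $C$ and open $G$,
$$\limsup_{t\to\infty}\tfrac1t\log P(Z(t)/t\in C)\le-\inf_CI,\qquad \liminf_{t\to\infty}\tfrac1t\log P(Z(t)/t\in G)\ge-\inf_G\Lambda^*.$$

(b) Under (R), the lower bound holds with $I$ in place of $\Lambda^*$. Thus $Z(t)/t$ satisfies the weak LDP with rate function $I$.

(c) If $0\in\operatorname{int}D$, which holds under (L), then $Z(t)/t$ is exponentially tight, $I$ is good, and the upper bound holds for all closed sets.

In particular, (L) and (R) give the full LDP with good rate function $I$.

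If clusters can be infinite, then $I\ge-\Lambda(0)>0$. The upper bound then fails for the closed set $\mathbb R^k$, so only a weak LDP can hold.

**Theorem 2.** Assume (S), but not necessarily (R). Then $Z(t)/t$ satisfies the LDP with rate function $\Lambda^*$ if and only if $\operatorname{dom}\Lambda\subset\overline D$.

Under (S) we have $F_j\le f_j$ for $\theta\ge0$ and $F_j\le1$ for $\theta\le0$. So $D$ and $\operatorname{dom}\Lambda$ agree on these two orthants. In particular the criterion always holds for $k=1$. The non-negative tilts that [KLM] use for ruin and upper-orthant probabilities are also unaffected.

For the path result, let $\zeta_t$ be the vector measure on $[0,1]$ that puts mass $U/t$ at $T/t$ for each event with time $T\le t$ and claim $U$. For continuous $\vartheta:[0,1]\to\mathbb R^k$, write $\langle\vartheta,\zeta\rangle=\int\vartheta\cdot d\zeta$, and put
$$\mathcal I_0(\zeta)=\sup_\vartheta\Big\{\langle\vartheta,\zeta\rangle-\int_0^1\Lambda(\vartheta(s))\,ds\Big\}.$$
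This is the usual functional for a Lévy process with cumulant $\Lambda$; compare [LS].

**Theorem 3.** Assume (S) and (R). Then $\zeta_t$ satisfies the LDP on the finite $[0,\infty)^k$-valued measures on $[0,1]$, in the weak topology, with good rate function
$$\mathcal I(\zeta)=\mathcal I_0\big(\zeta|_{[0,1)}\big)+\sup_{\theta\in D}\theta\cdot\zeta(\{1\}).$$

The whole correction therefore lies in the cost of an atom at the terminal time.

**Proposition 4.** Let $d=k\ge2$, and let $H$ have positive entries and spectral radius below 1. There are exponential densities $g_{mj}$ and $\kappa>0$ with the following property. Every model (S) with these densities and with
$$EW_{mj}=H_{mj},\qquad |W_{mj}-H_{mj}|\le\kappa,\qquad |U_j-e_j|_1\le\tfrac12$$
satisfies Assumptions 1–3 of [KLM], but does not satisfy the LDP with rate function $\Lambda^*$.

**Proposition 5.** Let $d=1$ and $h=Wg$, with $g$ any probability density. Put $\Phi(\theta,s)=Ee^{\theta\cdot U+sW}$. Then
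$$\operatorname{dom}\Lambda=\{\theta:\Phi(\theta,s)\le1+s\text{ for some }s\in\mathbb R\},$$
$$D=\{\theta:\Phi(\theta,s)\le1+s\text{ for some }s\ge0\}.$$

**Proposition 6.** There is a model satisfying (S), but not (R), for which $Z(t)/t$ satisfies no weak LDP at speed $t$.

### Standard tools

We use the contraction principle and the following facts.

- **Cramér's lower bound**, which needs no moment condition [DZ, Cor. 6.1.6]. Let $\nu$ be a non-zero finite measure on $\mathbb R^k$ with log-Laplace transform $\psi$. Then $\liminf_n\frac1n\log\nu^{*n}(nG)\ge-\psi^*(y)$ for every open $G\ni y$.
- **Exponential tightness** extends the upper bound from compact to closed sets. Together with the lower bound, it makes the rate function good [DZ, Lemma 1.2.18].
- **Fenchel–Moreau.** On a Hausdorff locally convex space, let $K\not\equiv\infty$ be convex with a continuous affine minorant. Then $K^{**}$ is the largest lower semicontinuous (lsc) minorant of $K$.

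## 3. Preliminaries and the upper bound

Let $Q_{j,u}$ be the law of $X_j(u)$, and put $\Pi_t=\sum_j\lambda_j\int_0^tQ_{j,u}\,du$. The variable $Z(t)$ is compound Poisson:
$$\operatorname{Law}Z(t)=e^{-\bar\lambda t}\sum_{q\ge0}\frac{\Pi_t^{*q}}{q!},\qquad \log Ee^{\theta\cdot Z(t)}=\sum_j\lambda_j\int_0^t\big(F_j(\theta,u)-1\big)\,du.\tag{1}$$
Conditioning on the first generation gives the familiar equations [KZ, KLM], valid in $[0,\infty]$:
$$F_j(\theta,u)=E\exp\Big(\theta\cdot U_j+\sum_m\int_0^uh_{mj}(v)\big(F_m(\theta,u-v)-1\big)\,dv\Big),\tag{2}$$
$$f_j(\theta)=E\exp\Big(\theta\cdot U_j+\sum_mW_{mj}\big(f_m(\theta)-1\big)\Big).\tag{3}$$

**Comparison principle.** The right side of (2) is monotone in $F$. Its $n$-th iterate, started from $0$, is
$$E[e^{\theta\cdot X_j(u)};\text{ no event of generation }n\text{ by age }u].$$
These iterates increase to $F_j$. Hence every non-negative supersolution of (2) dominates $F$. The same argument applies to (3) and $f$.

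By (3), if $j\to m$ and $f_m(\theta)=\infty$, then $f_j(\theta)=\infty$. So $\theta\in\operatorname{dom}\Lambda$ if and only if all the $f_j(\theta)$ are finite.

**Lemma 7.** Assume (A) and $\|F_j(\theta,\cdot)\|_*<\infty$. Put $w=\theta$ if (A1) holds, and $w=(1,\dots,1)$ otherwise. For $0<\varepsilon<1$ put $\theta_\varepsilon=\theta-\varepsilon w$. Then $f_j(\theta)<\infty$, $f_j(\theta_\varepsilon)\to f_j(\theta)$ as $\varepsilon\to0$, and
$$\lim_{u\to\infty}\int_u^{u+1}|F_j(\theta_\varepsilon,v)-f_j(\theta_\varepsilon)|\,dv=0.$$

*Proof.* Fatou's lemma gives $f_j(\theta)\le\liminf_uF_j(\theta,u)\le\|F_j(\theta,\cdot)\|_*$. The second claim follows by dominated convergence, since $e^{\theta_\varepsilon\cdot X_j}\le1+e^{\theta\cdot X_j}$.

Define $F^M(v)$ and $f^M$ like $F_j(\theta_\varepsilon,v)$ and $f_j(\theta_\varepsilon)$, with the extra restriction $w\cdot X_j(v)\le M$, respectively $w\cdot X_j\le M$. Then
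$$0\le F_j(\theta_\varepsilon,v)-F^M(v)\le e^{-\varepsilon M}F_j(\theta,v),\qquad 0\le f_j(\theta_\varepsilon)-f^M\le e^{-\varepsilon M}f_j(\theta).$$

The integrand defining $F^M(v)$ is bounded uniformly in $v$. On a finite cluster, $X_j(v)=X_j$ eventually. On an infinite cluster some type occurs infinitely often. Its successive claims can be read from an i.i.d. sequence, so under (A2) we have $w\cdot X_j(v)\to\infty$ a.s. Hence $F^M(v)\to f^M$.

Integrate over $[u,u+1]$, let $u\to\infty$, and then let $M\to\infty$. ∎

**Upper bound in Theorem 1(a).** Let $\theta\in D$. By (1) and Lemma 7, $\frac1t\log Ee^{\theta_\varepsilon\cdot Z(t)}\to\Lambda(\theta_\varepsilon)$. Chebyshev's inequality gives
$$\lim_{\delta\to0}\limsup_{t\to\infty}\tfrac1t\log P(|Z(t)/t-x|<\delta)\le-\theta_\varepsilon\cdot x+\Lambda(\theta_\varepsilon).$$
Letting $\varepsilon\to0$ and optimizing over $\theta\in D$ bounds the left side by $-I(x)$. A finite cover gives the bound for compact sets.

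**Proof of Theorem 1(c).** Suppose $\pm\eta e_i\in D$ for all $i$. By (1), $\frac1t\log Ee^{\pm\eta Z_i(t)}$ is bounded for $t\ge1$. This gives exponential tightness. Also $I(x)\ge\eta|x|_\infty-\text{const}$, so $I$ is good.

Now assume (L), and let $b=(\mathrm{Id}-H^\top)^{-1}\mathbf 1\ge\mathbf 1$. As $\delta\to0$,
$$E\exp\Big(\delta^2|U_j|+\sum_mW_{mj}(\delta b_m+\delta^2)\Big)=1+\delta(b_j-1)+O(\delta^2).$$
For small $\delta>0$, the choice $\eta=\delta^2$ and $p=\mathbf 1+\delta b$ therefore satisfies
$$E\exp\Big(\eta|U_j|+\sum_mW_{mj}(p_m-1+\eta)\Big)\le p_j\quad\text{for all }j.\tag{4}$$
Since $p\ge\mathbf 1$, the constant $p$ is a supersolution of (2) whenever $|\theta|\le\eta$. Hence $0\in\operatorname{int}D$. ∎

## 4. The lower bound

One immigrant can produce about $n$ descendants in a fixed time window, within time $O(\log n)$, with probability $e^{-O(n)}$. These descendants found independent unfinished clusters, to which Cramér's theorem applies. The next lemma states this as an inequality between measures. It is essential that $\tau$ and $\ell$ do not depend on $u$.

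**Lemma 8 (amplification).** Let $j$ be amplifiable. There are $\ell\in(0,1]$, $a<\infty$ and a non-zero finite compactly supported measure $\tau$ on $\mathbb R^k$ with the following property. For $u\ge0$ put
$$\nu_{j,u}=\tau*\int_u^{u+\ell}Q_{j,v}\,dv.$$
Then for each $u\ge0$ there is a non-zero finite compactly supported measure $\gamma$ such that
$$\Pi_{u+ar}\ \ge\ \gamma*\nu_{j,u}^{*(2^r-1)}\qquad\text{for all integers }r\ge1.$$

*Proof.* The symbols $\alpha,\beta,\sigma$ denote non-zero finite compactly supported measures on $\mathbb R^k$ that do not depend on $u$. Set $Q_{m,u}=0$ for $u<0$. Write $\star$ for convolution in time, so that $(\phi\star Q_m)_u=\int_0^\infty\phi(v)Q_{m,u-v}\,dv$.

Given the founder's mark, $X_i(u)-U_i$ is compound Poisson. Keep only the term with exactly $n\ge1$ children, all of type $m$. This gives
$$Q_{i,u}\ \ge\ E\Big[\frac{e^{-W_i}}{n!}\,\delta_{U_i}*\big((h_{mi}\star Q_m)_u\big)^{*n}\Big].\tag{5}$$

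*Step 1: transport.* Suppose there is a walk of length at least 2 from $i$ to $m$. We claim that for some $\alpha$ and some bounded non-degenerate interval $A\subset(0,\infty)$,
$$Q_{i,u}\ge\alpha*(1_A\star Q_m)_u\quad\text{for all }u.\tag{6}$$

Iterate (5) with $n=1$ along the walk, using independent marks, and replace each kernel $h$ by $\min(h,1)$. This gives
$$Q_{i,u}\ge E\big[e^{-W}\delta_U*(\phi\star Q_m)_u\big].$$
Here $W$ and $U$ are sums along the walk, and $\phi$ is the convolution of the truncated kernels.

As a convolution of at least two bounded integrable functions, $\phi$ is continuous. It is non-zero with positive probability. By countability, there are a rational interval $A$ and a rational $c>0$ such that the event $\{\phi\ge c1_A,\ |U|\le1/c\}$ has positive probability. Restricting the expectation to this event proves (6).

*Step 2: doubling.* Let $i$ lie on a cycle, with successor $i'$. Apply (5) with $n=2$ and $m=i'$. Then apply (6) to a walk of length at least 2 from $i'$ to $i$. The function $h_{i'i}\star1_A$ is continuous, and non-zero with positive probability. The same restriction argument gives an interval $A'$ with
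$$Q_{i,u}\ge\sigma*\big((1_{A'}\star Q_i)_u\big)^{*2}\quad\text{for all }u.\tag{7}$$

*Step 3: iteration.* Choose $i$ on a cycle from which $j$ is reachable. Choose $o$ with $\lambda_o>0$ from which $i$ is reachable. By going round the cycle if necessary, (6) applies to the pairs $(o,i)$ and $(i,j)$.

Let $a_1,a_2,a_3$ be the midpoints of the intervals for $(o,i)$, for (7), and for $(i,j)$. Choose $\ell\in(0,1]$ so that all three intervals have length at least $2\ell$. Put $R_{m,u}=\int_u^{u+\ell}Q_{m,v}\,dv$.

If $A$ is one of these intervals and has midpoint $a'$, then $(1_A\star Q_m)_s\ge R_{m,u}$ for every $s\in[u+a',u+a'+\ell]$. Integrate (6) and (7) over such $s$, and absorb the factor $\ell$ into the measures. We obtain, for all $u\ge0$,
$$R_{o,u+a_1}\ge\alpha*R_{i,u},\qquad R_{i,u+a_2}\ge\sigma*R_{i,u}^{*2},\qquad R_{i,u+a_3}\ge\beta*R_{j,u}.$$
Take $\tau=\sigma*\beta$. Induction on $r\ge0$ gives
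$$R_{i,u+a_3+ra_2}\ge\beta*R_{j,u}*\nu_{j,u}^{*(2^r-1)}.$$
With $a=a_1+a_2+a_3+1$ and $r\ge1$, it follows that
$$\Pi_{u+ar}\ \ge\ \lambda_oR_{o,u+a_1+a_3+ra_2}\ \ge\ \lambda_o\,\alpha*\beta*R_{j,u}*\nu_{j,u}^{*(2^r-1)}.$$
Let $\gamma$ be the restriction of $\lambda_o\,\alpha*\beta*R_{j,u}$ to a sufficiently large ball. ∎

Let $\psi_{j,u}$ be the log-Laplace transform of $\nu_{j,u}$. A **burst** $\mathfrak b$ is a finite, possibly empty, list of quadruples $(\varepsilon_l,j_l,u_l,y_l)$ with $\varepsilon_l>0$, $j_l$ amplifiable, $u_l\ge0$ and $y_l\in\mathbb R^k$. Its size and cost are
$$y(\mathfrak b)=\sum_l\varepsilon_ly_l,\qquad c(\mathfrak b)=\sum_l\varepsilon_l\,\psi^*_{j_l,u_l}(y_l).$$
Also put
$$\Lambda_M(\theta)=\sum_j\lambda_j\big(E[e^{\theta\cdot X_j};\text{ the cluster ends by age }M]-1\big).$$
Then $\Lambda_M\uparrow\Lambda$ as $M\to\infty$.

**Lemma 9.** Fix $\delta>0$.

(i) For every burst $\mathfrak b$, the immigrants in $(t-\sqrt t,t]$ contribute to $Z(t)$ an amount within $\delta t$ of $t\,y(\mathfrak b)$ with probability at least $e^{-tc(\mathfrak b)-o(t)}$.

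(ii) Fix $M$, $y\in\mathbb R^k$ and $s>0$, and take an interval of length $st+o(t)$. Consider the event that all clusters founded by immigrants in this interval end by age $M$, and that their total claim is within $\delta t$ of $sty$. This event has probability at least $e^{-st\Lambda_M^*(y)-o(t)}$.

*Proof.* (i) The contribution has the law of $Z(\sqrt t)$. Write each $n_l=\lfloor\varepsilon_lt\rfloor$ greedily as a sum of numbers of the form $2^r-1$. Each step at least halves the remainder. So there are $q=O(\log t)$ summands in total, each with $r=O(\log t)$.

For large $t$, Lemma 8 bounds $\Pi_{\sqrt t}$ from below for each of these summands. The $q$-th term in (1) then gives
$$\operatorname{Law}Z(\sqrt t)\ \ge\ \frac{e^{-\bar\lambda\sqrt t}}{q!}\;\Gamma_t*\nu_{j_1,u_1}^{*n_1}*\nu_{j_2,u_2}^{*n_2}*\cdots .$$
Here $\Gamma_t$ is a convolution of $q$ measures $\gamma$ from a fixed finite family. It has mass $e^{O(\log t)}$ and is supported in a ball of radius $O(\log t)$. The prefactor is $e^{-o(t)}$. Now apply Cramér's lower bound to each remaining factor.

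(ii) Consider the law of the total claim of the clusters founded in a unit interval, restricted to the event that they all end by age $M$. Its log-Laplace transform is $\Lambda_M$. Apply Cramér's bound to the full unit subintervals, and require that the remaining piece contains no immigrant. ∎

**Lower bounds in Theorem 1.** Define the lsc function
$$J(x)=-\lim_{\delta\to0}\liminf_{t\to\infty}\tfrac1t\log P(|Z(t)/t-x|<\delta)\ \ge0.$$
We must show that $J\le\Lambda^*$ in general, and that $J\le I$ under (R).

Immigrants before and after time $t-\sqrt t$ contribute independently. Lemma 9 therefore gives
$$J(x)\le K(x):=\inf\{\Lambda_M^*(y)+c(\mathfrak b):\ M<\infty,\ y+y(\mathfrak b)=x\}.$$

The function $K$ is convex. Indeed, $\Lambda_M^*$ is convex and decreases in $M$, and bursts can be concatenated and their weights $\varepsilon_l$ rescaled. Also $K\ge0$ and $K\not\equiv\infty$.

The functions $\Lambda_M$ and $\psi_{j,u}$ are proper, convex and lsc, so they equal their biconjugates. The weights $\varepsilon_l$ are arbitrary positive numbers. Hence
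$$K^*(\theta)=\begin{cases}\Lambda(\theta),&\theta\in D_0,\\ \infty,&\theta\notin D_0,\end{cases}\tag{8}$$
where
$$D_0=\{\theta:\ \psi_{j,u}(\theta)\le0\text{ for all amplifiable }j\text{ and all }u\ge0\}.$$
Since $J$ is lsc, Fenchel–Moreau gives
$$J(x)\le K^{**}(x)=\sup_{\theta\in D_0\cap\operatorname{dom}\Lambda}\{\theta\cdot x-\Lambda(\theta)\}\le\Lambda^*(x).\tag{9}$$
This proves (a).

If $\theta\in D_0$ and $j$ is amplifiable, then
$$\int_u^{u+\ell}F_j(\theta,v)\,dv\le\Big(\int e^{\theta\cdot x}\,\tau(dx)\Big)^{-1}\quad\text{for all }u\ge0.$$
Therefore
$$\theta\in D_0\ \Longrightarrow\ \|F_j(\theta,\cdot)\|_*<\infty\ \text{ for every amplifiable }j.\tag{10}$$

Now assume (R). Let $\theta\in D_0\cap\operatorname{dom}\Lambda$ and let $j$ be feed-forward. By (3), $Ee^{\theta\cdot U_j}\,Ee^{-W_j}\le f_j(\theta)<\infty$. By (2),
$$\sup_uF_j(\theta,u)\le Ee^{\theta\cdot U_j}\;E\exp\Big(V_j\sum_{m:\,j\to m}\|F_m(\theta,\cdot)\|_*\Big).$$
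The feed-forward types form an acyclic graph. Starting from (10), induction in reverse topological order shows that $\|F_j(\theta,\cdot)\|_*<\infty$ for all $j$. Thus
$$D_0\cap\operatorname{dom}\Lambda\subset D.\tag{11}$$
Together with (9), this gives $J\le I$ and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Under (S), convexity gives, for $0<c<1$,
$$f_m(c\theta)\le cf_m(\theta)+1-c,\qquad\Lambda(c\theta)\le c\Lambda(\theta).\tag{12}$$
Also $\sum_{n\ge0}g_{mj}(n)<\infty$.

**Sufficiency.** Let $\theta\in\operatorname{dom}\Lambda\subset\overline D$. Since $D$ is convex and $0\in\operatorname{int}D$, we have $c\theta\in D$ for $0<c<1$. By (12), $I(x)\ge c(\theta\cdot x-\Lambda(\theta))$. Hence $I=\Lambda^*$, and Theorem 1(a),(c) give the LDP.

**Necessity.** Suppose the LDP holds with rate function $\Lambda^*$, and fix $\theta\in\operatorname{dom}\Lambda$. It suffices to show that $\|F_j(c\theta,\cdot)\|_*<\infty$ for all $j$ and all $c\in(0,1)$.

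The upper bound of the LDP gives $\Lambda^*\le J\le K$, so $K^*\le\Lambda$. By (8), $\theta\in D_0$. Since $F_j(c\theta,\cdot)\le1+F_j(\theta,\cdot)$, (10) settles the amplifiable types.

Next we prove local integrability for all types. Fix $T,\varepsilon>0$. For $r\ge T/\varepsilon$, (1) and the upper bound on the half-space $\{\theta\cdot x\ge1/\varepsilon\}$ give
$$\Pi_T\{x:\theta\cdot x\ge r\}\le e^{\bar\lambda\varepsilon r}P\big(\theta\cdot Z(\varepsilon r)\ge r\big)\le\exp\big(-r+\varepsilon r(\bar\lambda+\Lambda(\theta))+o(r)\big).$$
Taking $\varepsilon$ small shows that $\int e^{c\theta\cdot x}\,\Pi_T(dx)<\infty$. So $F_j(c\theta,\cdot)$ is locally integrable whenever $\lambda_j>0$.

If $j\to m$, then (5) with $n=1$ bounds $F_j(c\theta,\cdot)$ from below by a positive multiple of $g_{mj}\star F_m(c\theta,\cdot)$. By Tonelli's theorem, local integrability passes from $j$ to $m$. It therefore holds for all types.

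Finally, treat the feed-forward types in reverse topological order. Suppose the claim holds for every $m$ with $j\to m$. For such $m$, apply Lemma 7 at $c'\theta$ with $c<c'<1$. Since $\sum_ng_{mj}(n)<\infty$, we get
$$\int_0^ug_{mj}(v)\big(F_m(c\theta,u-v)-1\big)\,dv\longrightarrow f_m(c\theta)-1.$$
By (12), this integral is at most $c(f_m(\theta)-1)+(1-c)\eta$ for large $u$, with $\eta$ as in (4). Then (2), (3) and convexity of the exponential give
$$F_j(c\theta,u)\le cf_j(\theta)+(1-c)Ee^{\eta W_j}<\infty$$
for all large $u$. Together with local integrability, this proves the claim for $j$. ∎

## 6. Proof of Theorem 3

Sets of non-negative measures with total mass at most a given constant are weakly compact, and $\zeta_t([0,1])=Z(t)/t$. So $\zeta_t$ is exponentially tight by Theorem 1(c).

Put $O=\operatorname{int}\operatorname{dom}\Lambda$. This set contains $0$, and the $f_j$ are continuous on it. If $\vartheta$ is continuous and $\int_0^1\Lambda(\vartheta)<\infty$, then $\vartheta$ takes values in $\overline{\operatorname{dom}\Lambda}$. Hence $c\vartheta$ takes values in $O$ for $0<c<1$.

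### Upper bound

Call a continuous $\vartheta:[0,1]\to O$ *admissible* if it equals a constant $\theta_1\in D$ on some interval $[1-\rho,1]$ with $\rho>0$. We claim that
$$\mathcal I(\zeta)\le\sup_{\vartheta\text{ admissible}}\Big\{\langle\vartheta,\zeta\rangle-\int_0^1\Lambda(\vartheta)\Big\}.\tag{13}$$
To see this, take $\vartheta$ with $\int\Lambda(\vartheta)<\infty$ and take $\theta\in D$. Modify $c\vartheta$ on $[1-2\rho,1]$ so that it moves linearly to $c\theta$ and stays there on $[1-\rho,1]$. The resulting functions are admissible and take values in a fixed compact subset of $O$. Let $\rho\to0$, and then let $c\to1$ using (12). This proves (13).

Now fix an admissible $\vartheta$ and $c\in(0,1)$. With $p$ and $\eta$ from (4), put $\xi(r)=cf(\vartheta(r))+(1-c)p$ and
$$G_j(s)=\begin{cases}\xi_j(s/t),&0\le s\le(1-\rho)t,\\ F_j(c\theta_1,t-s),&(1-\rho)t<s\le t.\end{cases}$$
We claim that for large $t$ and all $s\in[0,t]$,
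$$E\exp\Big(c\vartheta(s/t)\cdot U_j+\sum_mW_{mj}\int_0^{t-s}g_{mj}(v)\big(G_m(s+v)-1\big)\,dv\Big)\le G_j(s).\tag{14}$$

For $s>(1-\rho)t$ this is (2). For $s\le(1-\rho)t$, the inner integral is at most $\xi_m(s/t)-1+o(1)$, uniformly in $s$. This follows from three observations.

- We have $t-s\ge\rho t\to\infty$.
- The integrals of $G_m$ over unit intervals are bounded uniformly in $t$. So for integer $R$, the range $v>R$ contributes $O\big(\sum_{n\ge R}g_{mj}(n)\big)$.
- On $v\le R$, use uniform continuity of $\xi$ when $s+v\le(1-\rho)t$. Otherwise $s/t=1-\rho+o(1)$, and we use Lemma 7 together with $f_m(c\theta_1)\le\xi_m(1-\rho)$, which follows from (12).

For large $t$ the inner integral is therefore at most
$$c\big(f_m(\vartheta(s/t))-1\big)+(1-c)(p_m-1+\eta).$$
Convexity of the exponential, (3) and (4) now give (14).

Consider the contribution to $t\langle c\vartheta,\zeta_t\rangle$ of a type-$j$ cluster founded at time $s$. The iteration argument behind the comparison principle, applied to (14), shows that its exponential has mean at most $G_j(s)$. The exponential formula for the immigrants then gives
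$$\limsup_{t\to\infty}\tfrac1t\log Ee^{t\langle c\vartheta,\zeta_t\rangle}\le c\int_0^1\Lambda(\vartheta)+(1-c)\sum_j\lambda_j(p_j-1).$$
Apply Chebyshev's inequality on neighbourhoods of $\zeta$, let $c\to1$, and use (13). This gives the local upper bound with rate $\mathcal I(\zeta)$. The bound for compact sets follows by covering, and the bound for closed sets by exponential tightness.

### Lower bound

Work in the locally convex space of signed vector measures with the weak topology. Define the lsc function $\mathcal J$ like $J$, using weak neighbourhoods. Define
$$\mathcal K(\zeta)=\inf\Big\{\int_0^1\Lambda_M^*(y(s))\,ds+c(\mathfrak b)\Big\},$$
where the infimum runs over all $M$, step functions $y(\cdot)$ and bursts $\mathfrak b$ with $\zeta=y(s)\,ds+y(\mathfrak b)\delta_1$. As before, $\mathcal K$ is convex.

Given such a representation, take a fine partition of $[0,1]$ on whose cells $y(\cdot)$ is constant. Divide $(0,t-\sqrt t]$ in the same proportions. Apply Lemma 9(ii) to each block and Lemma 9(i) to $(t-\sqrt t,t]$. These events are independent.

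On their intersection, the claims from each block lie within $o(1)$ of the corresponding cell and have nearly the prescribed total. Since claims are non-negative, $\zeta_t$ then lies in any given neighbourhood of $\zeta$, provided first the mesh and then $\delta$ are small enough. Hence $\mathcal J\le\mathcal K$.

We now bound $\mathcal K^*$ from below. As in (8), $\mathcal K^*(\vartheta)=\infty$ unless $\vartheta(1)\in D_0$. Optimizing over step functions on a fixed partition gives $\mathcal K^*(\vartheta)\ge\int\Lambda_M(\bar\vartheta)$, where $\bar\vartheta$ is the cellwise average of $\vartheta$. Let the mesh tend to $0$, using Fatou's lemma and lower semicontinuity. Then let $M\to\infty$. This gives $\mathcal K^*(\vartheta)\ge\int\Lambda(\vartheta)$. By Fenchel–Moreau,
$$\mathcal J(\zeta)\le\sup\Big\{\langle\vartheta,\zeta\rangle-\int_0^1\Lambda(\vartheta):\ \vartheta(1)\in D_0,\ \int_0^1\Lambda(\vartheta)<\infty\Big\}.$$

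The set $D_0$ is convex. It contains $0$, because $K\ge0$ gives $K^*(0)\le0$. For each $\vartheta$ in the last supremum, (11) therefore gives $c\vartheta(1)\in D$ for all $0<c<1$. Hence
$$\vartheta(1)\cdot\zeta(\{1\})\le\sup_{\theta\in D}\theta\cdot\zeta(\{1\}),$$
and so $\mathcal J\le\mathcal I$. This is the lower bound.

The local upper bound gives $\mathcal J\ge\mathcal I$. Thus $\mathcal I=\mathcal J$ is lsc, and it is good by exponential tightness. ∎

## 7. Proofs of the propositions

### Proof of Proposition 4

Put $a=H_{11}$ and $w=\sum_mH_{m1}>a$. Choose $z'$ and $z_1$ with
$$e^{a-1}/a<z'<z_1<e^{w-1}/a.$$
The function $V(y)=a(z'e^y-1)-y$ has minimum $1-a+\log(az')>0$. So $T=\int_0^\infty dy/V(y)$ is finite. Choose $\beta>0$ with $z_1e^{-w\beta(T+1)}>z'$. Let $g_{11}(v)=e^{-v}$, and let every other $g_{mj}(v)$ equal $\beta e^{-\beta v}$.

Put $x=(1/a,\varepsilon,\dots,\varepsilon)$. For small $\varepsilon>0$,
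$$z_1\exp\Big(\sum_mH_{m1}(x_m-1)\Big)=z_1e^{1-w+(w-a)\varepsilon}<x_1.$$
For $j\ge2$, choose $z_j>0$ so small that $z_j\exp\big(\sum_mH_{mj}(x_m-1)\big)<x_j$. Choose $0<\kappa<\min H_{mj}$ so that all these inequalities survive changes of size at most $\kappa$ in the entries of $H$.

*The assumptions of [KLM] hold.* Assumptions 1 and 2 are clear. The map $L(\theta)=(\log Ee^{\theta\cdot U_j})_j$ satisfies $|L(\theta)-\theta|_\infty\le\frac12|\theta|_\infty$. For $b\in\mathbb R^d$, the map $\theta\mapsto b+\theta-L(\theta)$ therefore preserves the cube $\{|\theta|_\infty\le2|b|_\infty\}$. By Brouwer's theorem, $L$ is onto. This gives Assumption 3.

Their auxiliary system is also solvable. For a positive vector $r$ it reads $\hat x_j=r_j/\sum_mr_m\tilde EW_{mj}$, where $\tilde E$ is a tilted expectation depending continuously on $\hat x$. The right side stays in a compact box in $(0,\infty)^d$, so Brouwer's theorem applies again.

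*The criterion of Theorem 2 fails.* Choose $\theta$ with $Ee^{\theta\cdot U_j}=z_j$ for all $j$. Then $x$ is a supersolution of (3), so $\theta\in\operatorname{dom}\Lambda$.

Every $\theta'$ near $\theta$ satisfies $Ee^{\theta'\cdot U_1}\,e^{-w\beta(T+1)}\ge z'$. Suppose such a $\theta'$ lies in $D$. Then
$$A(u)=a\int_0^ue^{-(u-v)}\big(F_1(\theta',v)-1\big)\,dv$$
is locally absolutely continuous, with $A(0)=0$. In (2), use $F_m\ge0$ for $m\ge2$ and then Jensen's inequality. For $u\le T+1$ this gives
$$F_1(\theta',u)\ge Ee^{\theta'\cdot U_1}\,e^{A(u)-w\beta u}\ge z'e^{A(u)}.$$
Hence $A'=a(F_1-1)-A\ge V(A)$ a.e. on $[0,T+1]$. It follows that $\int_0^{A(T+1)}dy/V(y)\ge T+1$, contradicting the definition of $T$. So $\theta\notin\overline D$. ∎

### Proof of Proposition 5

The formula for $\operatorname{dom}\Lambda$ follows from (3) and the comparison principle. If $\Phi(\theta,s)\le1+s$ for some $s\ge0$, then the constant $1+s$ is a supersolution of (2). So $\theta\in D$.

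Conversely, suppose $\Phi(\theta,s)>1+s$ for all $s\ge0$. The function $\Phi(\theta,\cdot)$ is non-decreasing and left-continuous. So there is $\varepsilon>0$ with $\Phi(\theta,-\int_0^\varepsilon g)\ge1$.

By (2), if $F(\theta,\cdot)\ge1$ on $[0,n\varepsilon)$, then $F(\theta,\cdot)\ge1$ on $[0,(n+1)\varepsilon)$. Hence $F(\theta,\cdot)\ge1$ everywhere.

Put $s=\liminf_{u\to\infty}F(\theta,u)-1\ge0$. If $s$ were finite, Fatou's lemma in (2) would give $1+s\ge\Phi(\theta,s)$, a contradiction. So $F(\theta,u)\to\infty$ and $\theta\notin D$. ∎

**Dependence on kernel shape.** If $W\le1$, then $\Phi(\theta,0)\le e^{-s}\Phi(\theta,s)$ for $s<0$. Since $(1+s)e^{-s}\le1$, the two sets in Proposition 5 then coincide.

Now take $d=2$, $\lambda_1=\lambda_2$, $W_{mj}\equiv1/4$ and $U_j=e_j$. If all kernels have the same shape, this is a one-type model with $W=1/2$ and $U$ uniform on $\{e_1,e_2\}$. So $I=\Lambda^*$. With the kernels of Proposition 4, $\Lambda$ is unchanged but $I\ne\Lambda^*$. Thus, unlike in [BT, KZ], the integrals of the kernels do not determine the rate function.

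### Proof of Proposition 6

Let $b_1=1$ and $b_{n+1}=\lceil e^{4b_n}\rceil$. Let $P(B=b_n)=e^{-b_n}$, with the remaining mass at $0$.

Take three types with base rates $(1,0,0)$ and claims $U_j=e_j$. The only non-zero kernels are $h_{21}=B1_{[0,1]}$ and $h_{31}=\frac B51_{[0,5]}$, with the same $B$. Then (S) holds.

Suppose $Z(t)/t$ satisfies a weak LDP. By exponential tightness and contraction, $Y(t)/t$ satisfies an LDP, where $Y=Z_2-Z_3$. Call its rate function $I_Y$, and fix $x>0$.

First take $t=2b_n/x$. Consider the event that:

- there is exactly one immigrant, and its age at time $t$ lies in $[1-1/b_n,1]$;
- its mark is $b_n$;
- by time $t$ it has $2b_n$ children of type 2 and none of type 3.

On this event $Y(t)=xt$. By Stirling's formula, its probability is $\exp\big(-t-b_n(2\log2+\frac15)+o(t)\big)$. Hence $I_Y(x)\le1+0.8x$.

Next take $t=e^{3b_n}$. The probability that some immigrant in $(0,t]$ has a mark above $b_n$ is at most $2te^{-b_{n+1}}$, which is superexponentially small in $t$. We have $e^{0.9}-1<1.5$ and $2\cosh(0.9)-2<0.87$. Separating immigrants of age below and above 5 gives
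$$\log E\big[e^{0.9Y(t)};\text{ all marks}\le b_n\big]\le5e^{1.5b_n}+t\,Ee^{0.87B}=Ct+o(t),$$
where $C=Ee^{0.87B}<\infty$. Chebyshev's inequality and the lower bound of the LDP on $(x-1,\infty)$ give $I_Y(x)\ge0.9(x-1)-C$.

The two bounds on $I_Y(x)$ contradict each other for large $x$. ∎
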